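\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{natbib}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\blambda}{\overline{\lambda}}
\newcommand{\bLambda}{\overline{\Lambda}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks[1]
\title[Admissibility for nonhomogeneous Poisson processes]
{A short proof of admissibility of shrinkage priors for nonhomogeneous Poisson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider estimation and prediction for a nonhomogeneous Poisson process under the
Kullback--Leibler loss. Komaki proved that a class of improper shrinkage priors for the
intensity yields admissible estimators and predictive densities.
We give a short proof that treats both problems together and includes the boundary of the class.
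It rests on conjugate gamma priors, the inequality $\log r\le 2(\sqrt r-1)$, and the
Cauchy--Schwarz inequality. No integral representation of the risk and no cutoff priors are needed.
The accompanying domination theorem is also proved directly.
\end{abstract}
\maketitle

\section{Admissible prediction in Poisson models}

A predictive density is a rule that turns an observation into a probability density for a
future observation. Its risk is the expected Kullback--Leibler divergence from the true density.
One rule dominates another if its risk is nowhere larger and somewhere smaller, and a rule
that no other rule dominates is admissible. For a rule based on an improper prior,
admissibility is usually proved by the method of \citet{Blyth51}: one constructs finite priors
under which the excess Bayes risk of the rule tends to zero.

First, consider independent Poisson counts with unknown means $\lambda_1,\ldots,\lambda_d$.
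Linear estimators were studied by \citet{GY88}, and the following is known for prediction.

\begin{theorem}[\citealp{K04}]\label{finite}
Let $\alpha_1,\ldots,\alpha_d>0$ and $a:=\sum_i\alpha_i-\gamma>0$.
The Bayesian predictive density for the prior density
$(\sum_i\lambda_i)^{-\gamma}\prod_i\lambda_i^{\alpha_i-1}$ is admissible when $a\le1$.
When $a>1$, it is dominated by the one with the same $\alpha_i$ and with $a=1$.
\end{theorem}

Next, consider a Poisson process with an unknown intensity function.
\citet[Theorems 4 and 5]{K20} extended both assertions to this model, for estimation as well
as prediction, using kernel mixture priors. The proof of admissibility, which is the main
result there, has three stages. The predictive risk is written as a time integral of estimation
risks by means of a differentiation formula for Poisson functionals. The excess Bayes risk is
then estimated for the logarithmic cutoff priors of \citet{BH82}. Finally, a convexity argument
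completes Blyth's method. Integral representations also underlie the admissibility results of
\citet{BGX08} for normal models and of \citet{K26} for gamma models.
A different approach, through Dirichlet forms, is taken by \citet{TM26} for location models.

In the present paper, all three stages are replaced by two short lemmas.
The idea is to give up the requirement that the excess Bayes risk tend to zero.
A \emph{bounded} chi-square discrepancy suffices, and under the conjugate gamma priors with scale
$\beta$ this discrepancy is at most $\Gamma(a)\{(\beta+1)^a-\beta^a\}$.
This is bounded in $\beta$ exactly when $a\le1$.

The individual devices are classical. Showing by the Cauchy--Schwarz inequality that an
integral is finite, and then that it vanishes, is the pattern used by \citet{Karlin58} for
quadratic loss. Passing from logarithms to square roots is standard in likelihood theory
\citep[e.g.][]{vdG93}. Bounding a discrepancy between Bayes rules by one between posteriors
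is in the spirit of \citet{Eaton92}. The separation of the total mass of the intensity from its
shape is taken from \citet{K04,K20}. Our contribution is the combination of these devices
in Lemmas \ref{chisquare} and \ref{basic}. No result of the papers above is used in the proofs.

Section 2 describes the model and states the lemmas and theorems.
Section 3 comments on the scope of the argument. All proofs are in Appendix A.

\section{Bayesian inference with improper priors for intensity functions}

\subsection{Estimators and predictive densities}

Let $U$ be a region in $\mathbb{R}^d$, and write $|f|$ for the integral of a nonnegative function $f$.
An intensity is written as $\lambda=w\blambda$, where $w=|\lambda|$.
The parameter space is $\Lambda=\{w\blambda : w>0,\ \blambda\in\bLambda\}$,
where $\bLambda$ is a set of positive probability densities on $U$.

We observe a Poisson process $\xx=(N,x_1,\ldots,x_N)$ with intensity $s\lambda$.
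An independent Poisson process $\yy=(M,y_1,\ldots,y_M)$ has intensity $t\lambda$.
Here, $s,t>0$ are known. Replacing $(\lambda,s,t)$ by $(s\lambda,1,t/s)$ changes the priors
and losses below only by constant factors, so we set $s=1$. The density of $\xx$ is then
\[
p_\lambda(\xx)=\frac{w^N}{N!}e^{-w}\prod_{i=1}^N\blambda(x_i)
\]
with respect to the measure $\dd\xx$ on $\bigcup_{n\ge0}U^n$ that is Lebesgue measure on each
$U^n$ and gives mass one to the empty configuration.

In both problems, a rule $q$ assigns to $\xx$ a nonnegative integrable function $q_{\xx}(y)$,
jointly measurable in $(\xx,y)$, that approximates a target $f_\lambda(y)$.
\begin{itemize}
\item In \emph{estimation}, $y$ ranges over $U$ and $f_\lambda=\lambda$.
\item In \emph{prediction}, $y$ stands for $\yy$, the target $f_\lambda$ is the density of $\yy$,
and $|q_{\xx}|=1$ is required.
\end{itemize}
The Kullback--Leibler risk is
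\[
R(\lambda,q):=\E_\lambda\int\Bigl(q_{\xx}-f_\lambda+f_\lambda\log\frac{f_\lambda}{q_{\xx}}\Bigr)\dd y,
\]
where the integrand is nonnegative. For estimation, \citet{K20} multiplies this by the constant $t$.
We usually omit the subscript $\xx$.

\subsection{Improper priors and their posteriors}

Let $k(\cdot,u)$ be a probability density on $U$ for each $u\in U$.
Let $Q$ be the distribution of the mixture $\blambda=\int k(\cdot,u)\overline\mu(\dd u)$, where
$\overline\mu$ is a Dirichlet process with finite base measure $\alpha$.
As in \citet{K20}, $\blambda$ is assumed to lie in $\bLambda$ almost surely.
The priors of interest are
\[
\pi(\dd\lambda)=\pi_{\alpha,\gamma}(\dd\lambda):=w^{a-1}\dd w\,Q(\dd\blambda),
\qquad a:=|\alpha|-\gamma>0 .
\]
We compare $\pi$ with the finite priors $\pi_\beta:=e^{-w/\beta}\pi$ $(\beta>0)$,
whose total masses are $\Gamma(a)\beta^a$.

Put $\nu:=N+a$. Since
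\[
p_\lambda(\xx)\pi_\beta(\dd\lambda)
=\frac{1}{N!}\,w^{\nu-1}e^{-(1+1/\beta)w}\dd w\cdot\prod_{i=1}^N\blambda(x_i)\,Q(\dd\blambda),
\]
$w$ and $\blambda$ are independent under the posterior. The posterior of $w$ is the gamma
distribution with shape $\nu$ and rate $1+1/\beta$, or rate $1$ under $\pi$.
The posterior of $\blambda$ depends on neither $a$ nor $\beta$, and we denote its mean by $\blambda_{\xx}$.
The marginal densities of $\xx$ under $\pi$ and $\pi_\beta$ are
\begin{equation}\label{marginal}
m(\xx)=\frac{\Gamma(\nu)}{N!}\int\prod_{i=1}^N\blambda(x_i)\,Q(\dd\blambda)
\qquad\text{and}\qquad
m_\beta(\xx)=\Bigl(\frac{\beta}{\beta+1}\Bigr)^{\nu}m(\xx).
\end{equation}
The integral in \eqref{marginal} is a positive probability density on $U^N$.
Thus, $0<m<\infty$ almost everywhere, $m$ has finite mass on each set $\{N\le n\}$, and
$m_\beta\uparrow m$ as $\beta\to\infty$.

The Bayes rules are the posterior means of the target,
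\[
g(y):=\E_\pi[f_\lambda(y)\mid\xx]
\qquad\text{and}\qquad
g_\beta(y):=\E_{\pi_\beta}[f_\lambda(y)\mid\xx].
\]
In prediction, $g$ is the Bayesian predictive density based on $\pi_{\alpha,\gamma}$.
In estimation, $g=\nu\blambda_{\xx}$ is the generalized Bayes estimator, and $g_\beta=\beta g/(\beta+1)$.

\subsection{Two inequalities}

The following lemmas apply to both problems.
The first contains the computation that is specific to the Poisson model.

\begin{lemma}\label{chisquare}
Let $b_\beta(\xx):=\{1-(\beta+1)^{-2}\}^{-\nu}-1$. Then,
\[
\int\frac{(g_\beta-g)^2}{g}\,\dd y\le b_\beta
\qquad\text{and}\qquad
\int b_\beta\,m_\beta\,\dd\xx=\Gamma(a)\{(\beta+1)^a-\beta^a\}.
\]
\end{lemma}

The second shows that a rule as good as $g$ is close to $g$ in the Hellinger distance.

\begin{lemma}\label{basic}
Suppose that $R(\lambda,q)\le R(\lambda,g)<\infty$ for $\pi$-almost every $\lambda$, and let
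$h(\xx):=\{\int(\sqrt q-\sqrt g)^2\dd y\}^{1/2}$. Then, for every $\beta>0$,
\begin{equation}\label{key}
\int h^2m_\beta\,\dd\xx\le2\int h\sqrt{b_\beta}\;m_\beta\,\dd\xx<\infty .
\end{equation}
\end{lemma}

\subsection{Domination and admissibility}

We now state the two theorems of \citet{K20}. In each of them, $g$ is either the Bayesian
predictive density or the generalized Bayes estimator based on $\pi_{\alpha,\gamma}$.

\begin{theorem}\label{domination}
Let $|\alpha|-\gamma>1$, and let $\tilde g$ be the corresponding rule based on $\pi_{\alpha,|\alpha|-1}$.
Then, $R(\lambda,g)=R(\lambda,\tilde g)+\Delta(w)$ with $0<\Delta(w)<\infty$ for every $\lambda$.
Hence, $\tilde g$ dominates $g$ unless both risks are identically infinite.
\end{theorem}

\begin{theorem}\label{admissible}
Let $|\alpha|-1\le\gamma<|\alpha|$, and suppose that $R(\lambda,g)<\infty$ for
$\pi_{\alpha,\gamma}$-almost every $\lambda$. Then, $g$ is admissible under the Kullback--Leibler loss.
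\end{theorem}

Finiteness of the risk is not written in the statement of Theorem 5 of \citet{K20}, but it is
assumed in the proof. That proof subtracts Bayes risks, and it invokes the integral
representation, whose hypotheses require the relevant expectations to exist and be differentiable.
Our condition is implied by finiteness of any of those Bayes risks, and it involves no differentiability.
Some condition of this kind is necessary, as the next example shows.

\medskip
\noindent
Example. Let $U=[0,1)$ with addition modulo one, let $\alpha$ be uniform, and let
$k(y,u)=\kappa(y-u)$, where $\kappa$ is a positive density with $\int\kappa\log\kappa\,\dd y=\infty$.
Let $\bLambda$ consist of the mixtures with discrete $\overline\mu$; the Dirichlet process is
almost surely discrete \citep{Ferguson73}. Every $\blambda\in\bLambda$ is bounded below by a
positive multiple of a translate of $\kappa$, so $\int\blambda\log\blambda\,\dd y=\infty$.
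When $N=0$, the Bayes estimate is constant on $U$, and so is the part of the predictive density
with $M=1$. In both problems the risk of $g$ is therefore identically infinite, and any
constant rule $q=f_{\lambda_0}$ dominates $g$.
\qed

\section{Discussion and Conclusion}

Admissibility has been derived from the boundedness of $(\beta+1)^a-\beta^a$.
For $a<1$, this quantity tends to zero, and the last step of the proof can be omitted.
The last step is needed for the shrinkage prior $a=1$ of Theorem \ref{domination}.
Blyth's condition fails there for the gamma priors: in estimation, the excess Bayes risk of $g$
under $\pi_\beta$ is $\beta\{1-\beta\log(1+1/\beta)\}$, which tends to $1/2$.

The proofs use only that $Q$ is a probability measure. Thus, the theorems hold for any proper
prior on the shape $\blambda$, including kernel mixtures with a prior on the bandwidth.
Taking $U$ finite, with counting measure and a Dirichlet distribution $Q$, gives Theorem \ref{finite}.
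Moreover, the proof of Theorem \ref{admissible} for prediction never uses the Poisson form of
$f_\lambda$. It applies to any future observation that is independent of $\xx$ given $\lambda$
and has a positive density $f_\lambda$.

\begin{thebibliography}{99}

\bibitem[Blyth(1951)]{Blyth51}
Blyth, C.~R. (1951). On minimax statistical decision procedures and their admissibility.
\emph{Ann. Math. Statist.} \textbf{22}, 22--42.

\bibitem[Brown et~al.(2008)]{BGX08}
Brown, L.~D., George, E.~I. and Xu, X. (2008). Admissible predictive density estimation.
\emph{Ann. Statist.} \textbf{36}, 1156--1170.

\bibitem[Brown and Hwang(1982)]{BH82}
Brown, L.~D. and Hwang, J.~T. (1982). A unified admissibility proof.
In \emph{Statistical Decision Theory and Related Topics III}, vol.~1, 205--230. Academic Press, New York.

\bibitem[Eaton(1992)]{Eaton92}
Eaton, M.~L. (1992). A statistical diptych: admissible inferences---recurrence of symmetric Markov chains.
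\emph{Ann. Statist.} \textbf{20}, 1147--1179.

\bibitem[Ferguson(1973)]{Ferguson73}
Ferguson, T.~S. (1973). A Bayesian analysis of some nonparametric problems.
\emph{Ann. Statist.} \textbf{1}, 209--230.

\bibitem[Ghosh and Yang(1988)]{GY88}
Ghosh, M. and Yang, M.-C. (1988). Simultaneous estimation of Poisson means under entropy loss.
\emph{Ann. Statist.} \textbf{16}, 278--291.

\bibitem[Karlin(1958)]{Karlin58}
Karlin, S. (1958). Admissibility for estimation with quadratic loss.
\emph{Ann. Math. Statist.} \textbf{29}, 406--436.

\bibitem[Komaki(2004)]{K04}
Komaki, F. (2004). Simultaneous prediction of independent Poisson observables.
\emph{Ann. Statist.} \textbf{32}, 1744--1769.

\bibitem[Komaki(2020)]{K20}
Komaki, F. (2020). Shrinkage priors for nonparametric Bayesian prediction of nonhomogeneous
Poisson processes. arXiv:2006.04052.

\bibitem[Komaki(2026)]{K26}
Komaki, F. (2026). Bayesian prediction in Gamma models: admissibility and infinitesimal prediction.
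arXiv:2606.18700.

\bibitem[Li and Komaki(2026)]{LK26}
Li, X. and Komaki, F. (2026). Markov potential priors for prediction in Gamma models.
arXiv:2611.19374.

\bibitem[Takanashi and McAlinn(2026)]{TM26}
Takanashi, K. and McAlinn, K. (2026). An entropy-energy identity for predictive Kullback--Leibler
regret in infinitely divisible location models. arXiv:2605.27253.

\bibitem[van~de Geer(1993)]{vdG93}
van de Geer, S. (1993). Hellinger-consistency of certain nonparametric maximum likelihood estimators.
\emph{Ann. Statist.} \textbf{21}, 14--44.

\end{thebibliography}

\appendix
\section{Proofs of the Lemmas and Theorems}

\begin{proof}[Proof of Lemma \ref{chisquare}]
In estimation, $\int(g_\beta-g)^2/g\,\dd y=\nu(\beta+1)^{-2}\le\exp\{\nu(\beta+1)^{-2}\}-1\le b_\beta$.

In prediction, the density of the posterior under $\pi_\beta$ with respect to the posterior
under $\pi$ is $\rho=(1+1/\beta)^\nu e^{-w/\beta}$. By the Cauchy--Schwarz inequality,
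\[
(g_\beta-g)^2=\bigl\{\E_\pi[(\rho-1)f_\lambda\mid\xx]\bigr\}^2\le g\,\E_\pi[(\rho-1)^2f_\lambda\mid\xx].
\]
Dividing by $g$ and using $|f_\lambda|=1$, we obtain
\[
\int\frac{(g_\beta-g)^2}{g}\,\dd y\le\E_\pi[\rho^2\mid\xx]-1
=\frac{(1+1/\beta)^{2\nu}}{(1+2/\beta)^{\nu}}-1=b_\beta .
\]

Finally, \eqref{marginal} gives $b_\beta m_\beta=m_{\beta+1}-m_\beta$,
and $m_\beta$ has the same total mass $\Gamma(a)\beta^a$ as $\pi_\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{basic}]
Since $q$ has finite risk, it is positive almost everywhere.
Subtracting the two finite risks, we have, for $\pi$-almost every $\lambda$,
\begin{equation}\label{difference}
\E_\lambda\int\Bigl(q-g-f_\lambda\log\frac qg\Bigr)\dd y\le0 .
\end{equation}

We first check that $|g|$ and $h^2$ are integrable against $m_\beta$.
In prediction, $|g|=1$ and $h^2\le2$.
In estimation, $|g|=\nu$ is integrable because $\int(w+a)\pi_\beta(\dd\lambda)<\infty$.
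Since $h^2\le|q|+|g|$, it remains to consider $|q|$. Substituting
\[
\log\frac qg=\log\frac{|q|}{2w}+\log\frac{2wq}{|q|g}\le\frac{|q|}{2w}+\frac{2wq}{|q|g}
\]
into \eqref{difference} gives
$\frac12\E_\lambda|q|\le\E_\lambda\bigl[\nu+2\int w^2\blambda\,q/(|q|g)\,\dd y\bigr]$.
Under $\pi_\beta$, the posterior mean of $w^2\blambda$ is at most $\nu(\nu+1)\blambda_{\xx}=(\nu+1)g$.
By Tonelli's theorem, $\frac12\int|q|m_\beta\,\dd\xx\le\int(3\nu+2)m_\beta\,\dd\xx<\infty$.

Now put $v:=\sqrt{q/g}-1$. Since $\log(q/g)\le2v$ and $q-g=(\sqrt q-\sqrt g)^2+2gv$,
\eqref{difference} implies
\begin{equation}\label{linear}
\E_\lambda\Bigl[h^2-2\int(f_\lambda-g)v\,\dd y\Bigr]\le0 .
\end{equation}
By the Cauchy--Schwarz inequality and Lemma \ref{chisquare},
\begin{equation}\label{CS}
\int\bigl|(g_\beta-g)v\bigr|\,\dd y\le h\sqrt{b_\beta}
\qquad\text{and}\qquad
\int\bigl|gv\bigr|\,\dd y\le h\sqrt{|g|}.
\end{equation}
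Both bounds are integrable against $m_\beta$, because $h^2$, $b_\beta$, and $|g|$ are.
Hence, $(f_\lambda+g)v$ is absolutely integrable with respect to
$\dd y\,p_\lambda(\xx)\dd\xx\,\pi_\beta(\dd\lambda)$.
We may therefore integrate \eqref{linear} against $\pi_\beta$ and, by Fubini's theorem,
replace $f_\lambda$ by its posterior mean $g_\beta$.
The first bound in \eqref{CS} then gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{admissible}]
Suppose that $R(\lambda,q)\le R(\lambda,g)$ for all $\lambda$.
Since $0<a\le1$, we have $(\beta+1)^a-\beta^a\le1$, and Lemma \ref{chisquare} gives
$\int b_\beta m_\beta\,\dd\xx\le C:=\Gamma(a)$.
Applying the Cauchy--Schwarz inequality to \eqref{key} yields $\int h^2m_\beta\,\dd\xx\le4C$.
By monotone convergence, $\int h^2m\,\dd\xx\le4C$.

Apply the same inequality to \eqref{key} once more, separately on $\{N\le n\}$ and $\{N>n\}$.
Since $m_\beta\le m$,
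\[
\int h^2m_\beta\,\dd\xx
\le2\Bigl(4C\int_{N\le n}b_\beta\,m\,\dd\xx\Bigr)^{1/2}
+2\Bigl(C\int_{N>n}h^2m\,\dd\xx\Bigr)^{1/2}.
\]
As $\beta\to\infty$, the left-hand side tends to $\int h^2m\,\dd\xx$, and the first term on the
right tends to zero because $b_\beta\to0$ uniformly on $\{N\le n\}$.
Letting $n\to\infty$ next, we obtain $\int h^2m\,\dd\xx=0$.
Thus, $q=g$ almost everywhere. The two risks agree at every $\lambda\in\Lambda$,
and $q$ does not dominate $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domination}]
Put $c:=a-1>0$. For estimation, we use the calculation of \citet{K04,K20}.
Since $g=(N+1+c)\blambda_{\xx}$ and $\tilde g=(N+1)\blambda_{\xx}$,
\[
c\ge\Delta(w)=c-w\,\E_\lambda\log\Bigl(1+\frac{c}{N+1}\Bigr)
\ge c-cw\,\E_\lambda\frac{1}{N+1}=ce^{-w}>0 .
\]

For prediction, we condition on the total count, as \citet{LK26} condition on the total
observation in gamma models. With $r:=1/(1+t)$, we have
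\[
g(\yy)=P_a(M\mid N)\,\E_\pi\Bigl[\prod_{j=1}^M\blambda(y_j)\Bigm|\xx\Bigr],
\qquad
P_a(M\mid N):=\frac{\Gamma(N+M+a)}{M!\,\Gamma(N+a)}(1-r)^Mr^{N+a}.
\]
The expectation does not depend on $a$. Hence, $\Delta(w)=\E_\lambda\log(P_1/P_a)$, which is
finite because $|\log(P_1/P_a)|\le c(M-\log r)$.
Given $K:=N+M$, the count $M$ is binomial, and it equals $j$ with probability $P_1(j\mid K-j)/r$.
Therefore,
\[
\E_\lambda\Bigl[\frac{P_a}{P_1}\Bigm|K\Bigr]
=\frac1r\sum_{j=0}^KP_a(j\mid K-j)
=\sum_{j=0}^K\binom{K+c}{j}r^{K+c-j}(1-r)^j .
\]
The last sum is the Taylor polynomial of degree $K$ of $z^{K+c}$ about $z=r$, evaluated at $z=1$.
The derivative of order $K+1$ is positive on $[r,1]$, so the sum is less than $1$.
Thus, $\Delta(w)\ge1-\E_\lambda[P_a/P_1]>0$.
\end{proof}

\end{document}
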